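\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\newcommand{\rrel}{\mathcal{R}}
\newcommand{\jrel}{\mathcal{J}}
\newcommand{\lrel}{\mathcal{L}}
\newcommand{\hrel}{\mathcal{H}}
\newcommand{\drel}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,widest=iii}

\title{Stability and the property $\jrel=\drel$ for subsemigroups:\\ structure and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gray, Maltcev, Mitchell and Ru\v{s}kuc proved that if $T$ has finite Green index in a semigroup $S$, then stability passes between $S$ and $T$ in both directions, while $\jrel=\drel$ passes from $T$ to $S$ but not always back. We prove these transfer results for each $\jrel$-class separately, with finite index replaced by a periodicity condition, and show that $\jrel^S=\jrel^T\circ\drel^S$. We then determine exactly how far $\jrel=\drel$ can fail in a subsemigroup of given Green or Rees index, for arbitrary, eventually regular and regular $S$. We also answer a question of the same authors on ideals of finite Rees index.
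\end{abstract}

\section{Introduction}\label{sec:intro}

Much of the structure theory of finite semigroups rests on stability, and on its consequence that Green's relations $\jrel$ and $\drel$ are equal. One would therefore like to know when these properties pass between a semigroup $S$ and a large subsemigroup $T$. There are two usual measures of largeness: the \emph{Rees index} $|S\setminus T|$, and the \emph{Green index} of Gray and Ru\v{s}kuc \cite{GR}, which is finite both for subsemigroups of finite Rees index and for subgroups of finite index.

Ru\v{s}kuc \cite[Open Problem 11.4]{Ruskuc} asked whether $\jrel=\drel$ holds in $S$ exactly when it holds in a subsemigroup of finite Rees index. Gray, Maltcev, Mitchell and Ru\v{s}kuc \cite{GMMR} proved the following for $T$ of finite Green index. The semigroup $S$ is stable if and only if $T$ is (their Theorem 3.2). If $\jrel=\drel$ in $T$, then $\jrel=\drel$ in $S$ (Theorem 4.1). The converse fails even for Rees index $1$ (Example 4.6), but holds if $T$ is regular, or if $S$ is regular and the Rees index is finite (Theorems 4.7 and 4.8). They left open the problem of unifying the last two results; see also the survey \cite{CM}. Since then, East and Higgins \cite{EH} have studied the inheritance of Green's relations in the presence of stable elements, and Miller \cite[Theorem 5.4]{Miller} has given a biact version of the stability theorem, again for finite Green index.

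We strengthen the theorems of \cite{GMMR} in two ways. First, we replace finite Green index by a weaker hypothesis, \emph{coperiodicity}, which is related to it as periodicity is to finiteness. Under this hypothesis every unstable $\jrel$-class of $S$ lies inside $T$, and stability transfers class by class (Section~\ref{sec:stable}). This leads to the identity $\jrel^S=\jrel^T\circ\drel^S$, and to a single theorem containing all three of the positive results on $\jrel=\drel$ above (Section~\ref{sec:JD}).

Secondly, we measure the failure of the converse (Section~\ref{sec:bounds}). Write $d_S(a)$ for the number of $\drel$-classes of $S$ in the $\jrel$-class of $a$, so that $\jrel=\drel$ in $S$ means that $d_S$ is identically $1$. For $a\in T$ we show that $d_T(a)\geq d_S(a)$, and Table~\ref{table} gives the exact maximum of $d_T(a)$. For instance, if $\jrel=\drel$ in $S$, then a $\jrel$-class of $T$ has at most $m^2$ $\drel$-classes when the Green index is $m$, and at most $n+1$ when the Rees index is $n$.

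Finally, Section~\ref{sec:ideals} contains two applications to ideals, one of which is a positive answer to \cite[Question 7.3]{GMMR}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}\hline
 & Green index $m$ & Rees index $q-1$\\ \hline\hline
$S$ arbitrary & $m^2d$ &
$\begin{array}{cl} q & (d=1)\\ 2q+(d-2)q^2 & (d\geq 2)\end{array}$\\ \hline
$S$ eventually regular & $md$ & $d$\\ \hline
$S$ regular & $d$ & $d$\\ \hline
\end{tabular}
\caption{The largest possible value of $d_T(a)$ when $d_S(a)=d$ is finite (Theorems~\ref{thm:JD} and~\ref{thm:bounds}).}
\label{table}
\end{table}

\section{Relative relations, index and coperiodicity}\label{sec:prelim}

Let $T$ be a subsemigroup of $S$. Following Wallace \cite{Wallace}, elements $a,b\in S$ are related by $\rrel^T$, $\lrel^T$ or $\jrel^T$ if, respectively,
\[
aT^1=bT^1,\qquad T^1a=T^1b,\qquad T^1aT^1=T^1bT^1.
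\]
Put $\hrel^T=\rrel^T\cap\lrel^T$ and $\drel^T=\rrel^T\circ\lrel^T=\lrel^T\circ\rrel^T$. The classes of $a$ are written $R_a^T$, $L_a^T$, and so on. Each class is contained in $T$ or in $S\setminus T$, and those in $T$ are the ordinary Green's classes of $T$. The relation $\rrel^T$ is a left congruence on $S$, and $\lrel^T$ is a right congruence. The \emph{Green index} of $T$ is $m$ if $S\setminus T$ consists of $m-1$ $\hrel^T$-classes; thus $m\leq|S\setminus T|+1$.

Green's relations of $S$ itself carry the superscript $S$. The preorders $\leq_\rrel$ and $\leq_\lrel$ always refer to $S$; for example, $b<_\rrel a$ means $bS^1\subsetneq aS^1$.

\begin{definition}
The subsemigroup $T$ is \emph{coperiodic} in $S$ if, for all $s,v\in S$, the set $\{sv^k:k\geq1\}\setminus T$ meets only finitely many $\rrel^T$-classes, and the set $\{v^ks:k\geq1\}\setminus T$ meets only finitely many $\lrel^T$-classes.
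\end{definition}

Subsemigroups of finite Green index are coperiodic. So are all ideals with periodic Rees quotient, all subsemigroups of periodic semigroups, and all subgroups of a group that contain a positive power of every element.

Adjoining a common new identity to $S$ and $T$ affects none of our hypotheses or conclusions. So, except in examples, \emph{we assume that $S$ is a monoid and $1\in T$}.

A $\jrel$-class $J$ of $S$ is \emph{right stable} if $a,as\in J$ implies $a\,\rrel^S\,as$. \emph{Left stable} is defined dually, and \emph{stable} means both. A semigroup has one of these properties if all its $\jrel$-classes do. We use two standard facts \cite[Propositions 2.3.7 and 2.3.9]{Lallement}: a stable $\jrel$-class is a $\drel$-class; and if $J$ is not right stable, then the set of $\rrel$-classes in $J$ has no minimal member. In the latter case, given $a\in J$, choose $a\beta\in J$ with $a\beta<_\rrel a$, write $a=ua\beta\delta$, and put $v=\beta\delta$. Then
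\begin{equation}\label{eq:descent}
a=uav,\qquad av<_\rrel a.
\end{equation}
Whenever \eqref{eq:descent} holds, we have $a=u^kav^k$ for all $k$, so every $av^k$ lies in $J_a^S$. Moreover,
\begin{equation}\label{eq:chains}
a>_\rrel av>_\rrel av^2>_\rrel\cdots\qquad\text{and}\qquad
1>_\rrel v>_\rrel v^2>_\rrel\cdots,
\end{equation}
since multiplying $av^k\,\rrel^S\,av^{k+1}$ on the left by $u^k$, or $v^k\,\rrel^S\,v^{k+1}$ by $u^ka$, would give $a\,\rrel^S\,av$.

Our examples use a standard construction. Let $M$ and $N$ be monoids with commuting actions on a set $A$, with $M$ on the left and $N$ on the right. Then $\Sigma(M,A,N)$ is the semigroup $M\sqcup A\sqcup N\sqcup\{\theta\}$ whose products are those of $M$, those of $N$ and the two actions, all other products being the zero $\theta$. If $M$ acts on both sides, we define $\Sigma(M,A)=M\sqcup A\sqcup\{\theta\}$ in the same way. Green's relations on $M$ and $N$ are their own. Two elements of $A$ are $\lrel$-, $\rrel$- or $\jrel$-related when each can be reached from the other by the left action, the right action or both, respectively. We write $\N$ for the additive monoid of non-negative integers.

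\section{Stability}\label{sec:stable}

\begin{thm}\label{thm:stable}
Let $T$ be a coperiodic subsemigroup of $S$, and let $J$ be a $\jrel$-class of $S$. The following statements and their left--right duals hold.
\begin{enumerate}
\item If $J$ is not right stable, then $J\subseteq T$, and $a\,\jrel^T\,as$ whenever $s\in S$ and $a,as\in J$.
\item For every $a\in J\cap T$, the class $J_a^T$ is right stable in $T$ if and only if $J$ is right stable in $S$.
\end{enumerate}
In particular, $S$ is right stable, left stable or stable if and only if $T$ has the same property.
\end{thm}

For the rest of this section $T$ is coperiodic in $S$. We prepare the proof with two lemmas.

\begin{lemma}\label{lem:powers}
Let $s,u,v\in S$.
\begin{enumerate}
\item There are $t\in T$, $i\geq0$ and $p\geq1$ with $u^{i+jp}=t^ju^i$ for all $j\geq0$.
\item If each $\rrel^S$-class contains $sv^k$ for only finitely many $k$, then $sv^k\in T$ for all large $k$.
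\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u^p\in T$ for some $p\geq1$, take $i=0$ and $t=u^p$. Otherwise two powers $u^i$ and $u^{i+p}$ are $\lrel^T$-related, so $u^{i+p}=tu^i$ with $t\in T$, and we use induction on $j$.

(ii) This is immediate from coperiodicity, as $\rrel^T\subseteq\rrel^S$.
\end{proof}

The next lemma says that a strict descent inside a $\jrel$-class of $S$ always takes place inside a $\jrel$-class of $T$.

\begin{lemma}\label{lem:key}
If $a\,\jrel^S\,b$ and $b<_\rrel a$, then $a\in T$ and $a\,\jrel^T\,b$.
\end{lemma}

\begin{proof}
Write $b=a\beta$ and $a=ub\delta$, and put $v=\beta\delta$. Then \eqref{eq:descent} and \eqref{eq:chains} hold. We claim that Lemma~\ref{lem:powers}(ii) applies to each of the sequences
\[
av^k,\qquad \delta v^k,\qquad v^k\beta=\beta(\delta\beta)^k.
\]
For the first this is \eqref{eq:chains}. For the second, $\delta v^k\,\rrel^S\,\delta v^l$ gives $v^{k+1}\,\rrel^S\,v^{l+1}$, so $k=l$. For the third, if $l\geq k+2$ then
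$v^l\beta\leq_\rrel v^l<_\rrel v^{k+1}\leq_\rrel v^k\beta$.
Hence all three sequences eventually lie in $T$.

Take $t,i,p$ for $u$ as in Lemma~\ref{lem:powers}(i), and let $k=jp$ with $j$ large. Then
$t^ja=t^ju^iav^i=u^{k+i}av^i=u^ka$.
It follows that $a=u^kav^k=t^j\cdot av^k\in T$, and that
\[
b=t^j\cdot a\cdot v^k\beta\in TaT,\qquad
a=t^j\cdot b\cdot\delta v^{k-1}\in TbT.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
(i) Let $a,as\in J$. As $J$ has no minimal $\rrel$-class, there is $c\in J$ with $c<_\rrel as\leq_\rrel a$. Two applications of Lemma~\ref{lem:key} give $a\in T$ and $a\,\jrel^T\,c\,\jrel^T\,as$.

(ii) Suppose that $J$ is not right stable, and choose $u,v$ as in \eqref{eq:descent}. By \eqref{eq:chains} and Lemma~\ref{lem:powers}(ii), $v^k\in T$ for some $k\geq1$. By (i), $av^k\in J_a^T$, and $av^k$ is not $\rrel^T$-related to $a$. So $J_a^T$ is not right stable.

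Now suppose that $J$ is right stable. Here we adapt the argument of \cite[Theorem 3.2]{GMMR}. Let $x,xw\in J_a^T$ with $w\in T$. Then $x=uxv$ for some $u\in T$ and $v\in wT$. Put $b=xv$; it is enough to show that $x\in bT$. Since $b\in J$, right stability gives $x=by$ with $y\in S$. Thus $ub=by$, and so $u^kb=by^k$ for all $k$. Also $b=u^kbv^k$. Take $t,i,p$ for $y$ as in Lemma~\ref{lem:powers}(i). For $j\geq1$ and $k=i+jp-1$ we have
\begin{equation}\label{eq:x}
x=ub=u^{k+1}bv^k=by^{k+1}v^k=bt^j\cdot y^iv^k.
\end{equation}
If $y^iv^k\in T$ for some $k$, then this holds for all larger $k$, and \eqref{eq:x} gives $x\in bT$. Otherwise, by coperiodicity, the descending chain of sets $y^iv^kT$ stabilises. So for large $k$ there is $z\in T$ with $y^iv^k=y^iv^{k+1}z$, and \eqref{eq:x} gives $x=xvz\in bT$.

The last assertion follows from (ii), because by (i) a $\jrel$-class of $S$ that misses $T$ is stable.
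\end{proof}

\section{\boldmath The Property $\jrel=\drel$}\label{sec:JD}

The following result contains Theorems 4.1, 4.7 and 4.8 of \cite{GMMR}. It also covers the case, not settled there, of a subsemigroup of finite Green index in a regular semigroup.

\begin{thm}\label{thm:JD}
Let $T$ be a coperiodic subsemigroup of $S$. Then
\[
\jrel^S=\jrel^T\circ\drel^S=\drel^S\circ\jrel^T.
\]
Furthermore:
\begin{enumerate}
\item $d_S(a)=1$ for $a\in S\setminus T$, and $d_S(a)\leq d_T(a)$ for $a\in T$;
\item if every element of $T$ is regular in $S$, then $d_S(a)=d_T(a)$ for all $a\in T$.
\end{enumerate}
Hence $\jrel=\drel$ in $T$ implies $\jrel=\drel$ in $S$, and the converse holds under the hypothesis of \textup{(ii)}.
\end{thm}

\begin{proof}
Let $a$ and $b=\alpha a\beta$ lie in a $\jrel$-class $J$ of $S$. Then $\alpha a,a\beta\in J$, and Theorem~\ref{thm:stable}(i) and its dual give
\[
\begin{array}{ll}
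a\,\drel^S\,b & \text{if $J$ is stable},\\
a\,\jrel^T\,a\beta\,\lrel^S\,b & \text{if $J$ is left but not right stable},\\
a\,\jrel^T\,\alpha a\,\rrel^S\,b & \text{if $J$ is right but not left stable},\\
a\,\jrel^T\,a\beta\,\jrel^T\,b & \text{if $J$ is neither left nor right stable}.
\end{array}
\]
So $\jrel^S\subseteq\jrel^T\circ\drel^S$. The reverse inclusion is clear, and taking converse relations gives the second equality.

(i) If $a\notin T$, then $J_a^S$ is stable by Theorem~\ref{thm:stable}(i), so $d_S(a)=1$. If $a\in T$, consider the map $D_x^T\mapsto D_x^S$ from the $\drel^T$-classes in $J_a^T$ to the $\drel^S$-classes in $J_a^S$. The identity just proved says that it is surjective.

(ii) If $J=J_a^S$ is stable, then so is $J_a^T$, and both numbers are $1$. Otherwise $J\subseteq T$. Every $x\in J$ then has an inverse $x'$ in $S$, and $x'\in J\subseteq T$. If $x\,\rrel^S\,y$ in $J$, then $y=x(x'y)$ and $x=y(y'x)$, so $x\,\rrel^T\,y$. Dually $\lrel^S$ and $\lrel^T$ agree on $J$. Hence so do $\drel^S$ and $\drel^T$, and the map in (i) is injective.
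\end{proof}

The minimal condition on $\rrel$-classes passes between $S$ and $T$ as soon as $S\setminus T$ has finitely many $\rrel^T$-classes; see \cite[Remark 6.2]{GMMR} and \cite[Theorem 4.6]{Miller}. The next two examples show that Theorems~\ref{thm:stable} and~\ref{thm:JD} are different: it is not enough to assume one half of coperiodicity, even in this strong form.

\begin{example}
Let $X$ be a countably infinite set, and compose maps from left to right. Let $G$ be the symmetric group on $X$, let $B$ be the Baer--Levi semigroup of injections $X\to X$ whose image has infinite complement, and let $M=G\cup B$. Let $A$ be the set of injections $X\to\mathbb{Q}_{>0}$ with bounded image. Then $M$ acts on the left of $A$ by composition, and $k\in\N$ acts on the right by multiplying values by $2^k$. Put $S=\Sigma(M,A,\N)$ and $T=\Sigma(G,A,\N)$. The complement $B$ is a single $\rrel^T$-class.

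The supremum of the image of $a\in A$ is fixed by $G$ and increased by every $k>0$. So the $\jrel^T$-classes in $A$ are the $G$-orbits, they are stable, and $T$ is stable. Now let $a$ have image $\mathbb{Q}\cap(0,1)$, and let $b$ be obtained by doubling its values. Then $b\in aS$ and $a\in Bb$, so $a\,\jrel^S\,b$. But $\rrel^S$ is trivial on $A$, and $\lrel^S$-related maps have the same image. Thus $\jrel\neq\drel$ in $S$, and $S$ is neither left nor right stable.
\end{example}

\begin{example}
Let $S$ be the bicyclic monoid $\langle b,c\mid bc=1\rangle$, which is regular and has one $\drel$-class, and let $T=cS$. The complement consists of the two $\rrel^T$-classes $\{1\}$ and $\{b^j:j\geq1\}$. The equations $c=cb\cdot c$ and $cb=cb^2\cdot c\cdot cb$ show that $c\,\jrel^T\,cb$. However, $cb$ is idempotent, while $c$ is not regular in $T$, since $cTc\subseteq c^2S$. Hence $\jrel\neq\drel$ in $T$.
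\end{example}

\section{\boldmath The Number of $\drel$-Classes in a $\jrel$-Class}\label{sec:bounds}

A semigroup is \emph{eventually regular} if each element has a regular positive power. When $T$ has finite Green index, $S$ is eventually regular if and only if $T$ is \cite[Theorem 9.2]{GMMR}.

\begin{thm}\label{thm:bounds}
Let $T$ be a subsemigroup of $S$, let $a\in T$, and suppose that $d=d_S(a)$ is finite.
\begin{enumerate}
\item If $T$ has finite Green index $m$, then $d_T(a)\leq m^2d$. If also $S$ is eventually regular, then $d_T(a)\leq md$.
\item If $T$ has finite Rees index $q-1$, then
\[
d_T(a)\leq\begin{cases} q & \text{if } d=1,\\ 2q+(d-2)q^2 & \text{if } d\geq2.\end{cases}
\]
If also $S$ is eventually regular, then $d_T(a)=d$.
\end{enumerate}
Each upper bound is attained for all positive integers $m$, $q$ and $d$. For $d=1$ it is attained with $\jrel=\drel$ throughout $S$.
\end{thm}

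\begin{cor}
If $T$ has finite Rees index in an eventually regular semigroup $S$, then $\jrel=\drel$ in $S$ if and only if $\jrel=\drel$ in $T$.
\end{cor}

In the three lemmas below, $T$ has finite Green index $m$. For $x\in S$, let $r(x)$ be the number of $\rrel^T$-classes in $R_x^S$, and $l(x)$ the number of $\lrel^T$-classes in $L_x^S$. The first lemma is an elementary count; compare \cite[Proposition 10]{GR}.

\begin{lemma}\label{lem:count}
For all $x\in S$ we have $r(x),l(x)\leq m$, and $D_x^S$ is a union of at most $l(x)r(x)$ $\drel^T$-classes.
\end{lemma}

\begin{proof}
Suppose that $x_0,\dots,x_m\in R_x^S$ lie in distinct $\rrel^T$-classes, numbered so that $x_0T$ is minimal among the sets $x_iT$. For $i\geq1$ write $x_i=x_0f_i$. By minimality $f_i\notin T$, so two of $f_1,\dots,f_m$ are $\rrel^T$-related. Then so are the corresponding $x_i$, a contradiction. Thus $r(x)\leq m$, and dually $l(x)\leq m$.

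Let the elements $p_ix$ represent the $\lrel^T$-classes in $L_x^S$, and let the $xs_j$ represent the $\rrel^T$-classes in $R_x^S$. By Green's Lemma, every element of $D_x^S$ has the form $pxs$ with $px\in L_x^S$ and $xs\in R_x^S$. For suitable $i$ and $j$ we have $pxs\,\lrel^T\,p_ixs\,\rrel^T\,p_ixs_j$.
\end{proof}

\begin{lemma}\label{lem:evreg}
If $S$ is eventually regular, and its $\jrel$-class $J$ is not right stable, then $r(a)=1$ for all $a\in J$.
\end{lemma}

\begin{proof}
It is enough to show that $as\in aT$ whenever $a\in J$ and $as\,\rrel^S\,a$. Choose $u,v$ as in \eqref{eq:descent}. If $v^is\,\rrel^S\,v^js$ with $i<j$, then multiplying on the left by $u^ia$ gives $as\,\rrel^S\,av^{j-i}s<_\rrel a$, which is false. So the elements $v^ks$ lie in distinct $\rrel^S$-classes, as do the elements $v^k$. By finite Green index, $v^k,v^ks\in T$ for all large $k$. Since $T$ is eventually regular, we can choose such a $k$ with $v^k=v^kwv^k$ for some $w\in T$. Then
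\[
as=u^kav^ks=u^kav^kwv^ks=a\cdot w\cdot v^ks\in aT.\qedhere
\]
\end{proof}

For finite Rees index, a failure of right stability also restricts the $\lrel$-classes.

\begin{lemma}\label{lem:rees}
Suppose that $S\setminus T$ is finite, and that $y<_\rrel x$ and $y\,\drel^S\,x$. Then:
\begin{enumerate}
\item $L_a^S\subseteq Ta$ whenever $y<_\rrel a\leq_\rrel x$;
\item $l(x)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $y$ by another element of $R_y^S$, we may assume that $y\,\lrel^S\,x$.

(i) Write $a=x\beta$, $y=a\gamma$ and $x=zy$, and put $w=\beta\gamma$. Then $y=xw$ and $x=zxw$. By \eqref{eq:chains} the elements $xw^k$ are distinct. They all lie in $L_x^S$, since $\lrel^S$ is a right congruence. So $xw^k=g_kx$ for distinct elements $g_k$, and $g_k\in T$ for all large $k$.

Let $sa\in L_a^S$, say $a=s'sa$. Suppose that $sz^i=sz^j$ with $i<j$. Then $sx=sz^jxw^j=sz^ixw^j=sxw^{j-i}$, and therefore
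\[
a=s'sx\beta=s'sxw^{j-i}\beta=s'sa\gamma w^{j-i-1}\beta=yw^{j-i-1}\beta,
\]
contrary to $y<_\rrel a$. So the elements $sz^k$ are also distinct, and lie in $T$ for all large $k$. For large $k$ we obtain
\[
sa=sz^kxw^k\beta=sz^k\cdot g_k\cdot a\in Ta.
\]

(ii) Write $y=xw$, and let $b\in L_x^S$. Then $bw\,\lrel^S\,xw\,\lrel^S\,b$. Also $bw<_\rrel b$, since $x\in Sb$ and so $bw\,\rrel^S\,b$ would give $xw\,\rrel^S\,x$. Part (i), applied to the pair $bw<_\rrel b$, gives $L_x^S\subseteq Tb$. As $b$ was arbitrary, $L_x^S$ is one $\lrel^T$-class.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{thm:bounds}]
Let $J=J_a^S$. If $J$ is stable, then $d_T(a)=d=1$ by Theorem~\ref{thm:stable}. So by duality we may assume that $J$ is not right stable. We bound the total number of $\drel^T$-classes in $J$.

(i) Lemma~\ref{lem:count} gives the bound $m^2d$. If $S$ is eventually regular, then $r=1$ on $J$ by Lemma~\ref{lem:evreg}, and we get $md$.

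(ii) The Green index is at most $q$. Call a $\drel^S$-class \emph{thin} if it contains an element $x$ with $l(x)=1$ or $r(x)=1$. By Lemma~\ref{lem:count}, a thin class contains at most $q$ $\drel^T$-classes, and any other class at most $q^2$.

\smallskip
\noindent\textbf{Case 1:} \emph{$J$ is left stable.}
For $x\in J$ write $x=uxv$ with $xv<_\rrel x$. Left stability gives $xv\,\lrel^S\,uxv=x$, so $l(x)=1$ by Lemma~\ref{lem:rees}(ii). Hence $d_T(a)\leq qd$, which is at most the stated bound. If $S$ is eventually regular, then also $r=1$ on $J$, so $d_T(a)\leq d$.

\smallskip
\noindent\textbf{Case 2:} \emph{$J$ is not left stable.}
If $S$ is eventually regular, then $l=r=1$ on $J$ by Lemma~\ref{lem:evreg} and its dual, so $d_T(a)\leq d$. In general, we must show that $J$ contains a thin class, and at least two if $d\geq2$.

Let $x\in J$. By \eqref{eq:descent} and its dual we can write $x=uxv=u_1xv_1$ with $xv<_\rrel x$ and $u_1x<_\lrel x$. The sequences $xv^k$ and $u_1^kx$ lie in $J$, and are strictly descending for $\leq_\rrel$ and $\leq_\lrel$ respectively. By Lemma~\ref{lem:rees}(ii) and its dual, a class that is not thin contains at most one term of each. Since $d$ is finite, $xv^k$ and $u_1^kx$ lie in thin classes for all large $k$. In particular, a thin class exists.

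Suppose that there is only one. For large $k$, the outer terms of
\[
xv^k<_\rrel x\leq_\rrel u_1^kx
\]
are then $\drel^S$-related, so $L_x^S\subseteq Tx$ by Lemma~\ref{lem:rees}(i). This holds for every $x\in J$. Hence $l=1$ on $J$, every class in $J$ is thin, and $d=1$.

\smallskip
In both cases $d_T(a)\geq d$ by Theorem~\ref{thm:JD}, which gives the equality for eventually regular $S$.
\end{proof}

We complete the proof with four examples attaining the bounds. In each of them, $A$ is a $\jrel$-class of both $S$ and $T$. In the first three the acting monoids are commutative or bicyclic, so $\jrel=\drel$ throughout $S$ when $d=1$.

\begin{example}[The bound $m^2d$]
Let $M=\Z\times\N$ act on both sides of $A=\Z^2$ by
\[
(i,j)\cdot(x,y)=(x+i,\,y+j),\qquad (x,y)\cdot(i,j)=(x+j,\,y+di).
\]
Let $S=\Sigma(M,A)$, and form the subsemigroup $T$ by deleting the elements $(i,0)\in M$ with $m\nmid i$. The deleted elements form one $\hrel^T$-class for each non-zero residue modulo $m$, so the Green index is $m$.

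Multiplication by $T$ provides the translations of $A$ by $(1,0)$, $(0,1)$, $(-m,0)$ and $(0,-md)$. These generate $\Z^2$ as a monoid, so $A$ is one $\jrel^T$-class. The $\lrel^S$- and $\rrel^S$-classes in $A$ are the cosets of $\Z\times\{0\}$ and $\{0\}\times d\Z$. The $\lrel^T$- and $\rrel^T$-classes are the cosets of $m\Z\times\{0\}$ and $\{0\}\times md\Z$. So $A$ has $d$ $\drel^S$-classes and $m^2d$ $\drel^T$-classes.
\end{example}

\begin{example}[The bound $md$]
Let $M=\langle b,c\mid bc=1\rangle$ act on the left of $A=\N\times\Z$ by
\[
c\cdot(x,y)=(x+1,y),\qquad
b\cdot(x,y)=\begin{cases}(x-1,y)&\text{if }x>0,\\ (0,y+1)&\text{if }x=0,\end{cases}
\]
and let $\Z$ act on the right by $(x,y)\cdot k=(x,y+dk)$. In $S=\Sigma(M,A,\Z)$ every square is regular, and $T=\Sigma(M,A,m\Z)$ has Green index $m$.

We have $M\cdot(x,y)=\{(x',y'):y'\geq y\}$. So $A$ is one $\jrel^T$-class, and its $\lrel$-classes in both semigroups are the sets $\N\times\{y\}$. The $\drel^S$-class of $(x,y)$ is therefore given by $y$ modulo $d$, and its $\drel^T$-class by $y$ modulo $md$.
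\end{example}

\begin{example}[Rees index $q-1$, with $d\leq2$]
Let $M=\Z_q\times\N$ act on the left of $A=\Z_q\times\Z$ by addition, and let $\Z$ act on the right by $(g,y)\cdot k=(g,y+dk)$. Let $S=\Sigma(M,A,\Z)$, and form $T$ by deleting the $q-1$ elements $(g,0)\in M$ with $g\neq0$.

The translations by $(1,1)$, $(0,1)$ and $(0,-d)$ show that $A$ is one $\jrel^T$-class. Its $\rrel$-classes in both semigroups are the cosets of $\{0\}\times d\Z$. Its $\lrel^S$-classes are the cosets of $\Z_q\times\{0\}$, and its $\lrel^T$-classes are singletons. So $A$ has $d$ $\drel^S$-classes and $qd$ $\drel^T$-classes, which meets the bound for $d=1,2$.
\end{example}

\begin{example}[Rees index $q-1$, with $d\geq3$]
Let $X=\{x_1,x_2,\dots\}$ be an alphabet in which $x_k$ has weight $k$, and let $C$ be a set of $d-2$ further letters of weight $0$. The weight of a word is the sum of the weights of its letters. Choose a sequence $(c_k,w_k)_{k\geq1}$ in $C\times X^*$ in which every pair occurs infinitely often and $w_k$ has weight at most $k$. (The weight condition can be met by inserting pairs with empty word.) Rewrite the words of $X^*CX^*$ by the rules
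\[
x_i\,c\,x_j\longrightarrow\begin{cases}c_iw_i&\text{if }i\geq j,\\ w_jc_j&\text{if }i<j\end{cases}
\qquad(c\in C).
\]
Each step lowers the weight, and at most one step applies to any word. So every word has a unique normal form, which lies in
\[
B=X^+C\,\cup\,C\,\cup\,CX^+.
\]
Concatenation followed by rewriting defines commuting left and right actions of $X^*$ on $B$.

Consider Green's relations for these actions. Left multiplication by a non-empty word lengthens every element of $X^*C$, so these elements have trivial $\lrel$-classes. Dually, elements of $CX^*$ have trivial $\rrel$-classes. Given $cx_jw\in CX^+$ and $(c',w')\in C\times X^*$, there is $i\geq j$ with $x_i\cdot cx_jw=c'w'w$. By deleting letters in this way until one is left, and then replacing it, we see that every element of $CX^*$ is a left multiple of every element of $CX^+$. Similarly, every element of $X^*C$ is a right multiple of every element of $X^+C$. It follows that $B$ is one $\jrel$-class, and has exactly $d$ $\drel$-classes: $CX^+$, $X^+C$, and the singletons in $C$. Since $c\in X\cdot c\cdot x_1$ for $c\in C$, we even have
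\begin{equation}\label{eq:B}
X^+\cdot z\cdot X^+=B\qquad(z\in B).
\end{equation}

Now let $M=\Z_q\times X^*$ act on $A=\Z_q\times B\times\Z_q$ by
\[
(g,w)\cdot(h,z,k)=(g+h,\,w\cdot z,\,k),\qquad
(h,z,k)\cdot(g,w)=(h,\,z\cdot w,\,k+g).
\]
Let $S=\Sigma(M,A)$, and form $T$ by deleting the $q-1$ non-identity units of $M$. By \eqref{eq:B}, $A$ is one $\jrel^T$-class. Its $\drel^S$-classes are the $d$ sets $\Z_q\times D\times\Z_q$, where $D$ is a $\drel$-class of $B$.

Every non-identity element of $M\cap T$ involves a non-empty word. So $(h,z,k)$ has trivial $\lrel^T$-class if $z\in X^*C$, and trivial $\rrel^T$-class if $z\in CX^*$. Hence each of the $(d-2)q^2$ elements with $z\in C$ is a $\drel^T$-class by itself. For $z\in X^+C$ the relation $\drel^T$ coincides with $\rrel^T$ and so preserves $h$, and dually for $z\in CX^+$ it preserves $k$. This gives at least $2q$ further classes, so the bound is attained.
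\end{example}

\section{Ideals}\label{sec:ideals}

By \cite[Theorem 5.1]{GMMR}, having finitely many ideals is inherited by subsemigroups of finite Green index. The proof there bounds the splitting of a $\jrel$-class by a Ramsey number. Our results give the exact bound.

\begin{prop}
If $T$ has finite Green index $m$ in $S$, then every $\jrel^S$-class is a union of at most $m^2$ $\jrel^T$-classes. This is best possible for every $m$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:JD}, each $\jrel^T$-class in $J_x^S$ meets $D_x^S$, and Lemma~\ref{lem:count} applies. For equality, let $\Z_m$ act on $A=\Z_m\times\Z_m$ by translation, in the first coordinate from the left and in the second from the right. Take $S=\Sigma(\Z_m,A)$ and $T=\Sigma(\{0\},A)$.
\end{proof}

Our last result answers \cite[Question 7.3]{GMMR}.

\begin{thm}
Let $T$ have finite Green index in $S$. If every ideal of $S$ has finite Rees index in $S$, then every ideal of $T$ has finite Rees index in $T$.
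\end{thm}

\begin{proof}
When $S\setminus T$ is finite, this is \cite[Theorem 7.1]{GMMR}. Otherwise some $\hrel^T$-class in $S\setminus T$ is infinite; let $K$ be the $\jrel^S$-class containing it. Every ideal of $S$ has finite complement, so it meets $K$, and hence contains $K$. Thus $K$ is the minimal ideal of $S$, and $S\setminus K$ is finite. Since $K\not\subseteq T$, Theorem~\ref{thm:stable}(i) shows that $K$ is stable.

It now suffices to prove that every ideal $I$ of $T$ contains $T\cap K$. Let $a\in T\cap K$ and $b\in I$, and put $c=aba\in I\cap K$. By stability, all positive powers of $c$ lie in $R_a^S\cap L_a^S$. By Lemma~\ref{lem:count}, two of them are $\rrel^T$-related, say $c^i=c^jw$ with $1\leq i<j$ and $w\in T$. Writing $a=sc^i$ with $s\in S$, we get
\[
a=sc^jw=ac^{j-i}w\in I.\qedhere
\]
\end{proof}

\end{document}
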